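\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Claim,sibling=thm]{claim}
\declaretheorem[name=Corollary,sibling=thm]{cor}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{The error threshold for dense models below majority\\
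(or: How pseudorandom is pseudorandom enough?)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dense model theorem says that a dense part of an $\eps'$-pseudorandom distribution is $\eps$-indistinguishable from a dense part of the uniform distribution. If the tests can take majorities, $\eps'$ may be proportional to $\eps$. Impagliazzo and McGuire showed that for $\AC^0$ tests the theorem can fail with $\eps'$ as small as about $\eps^2$, while the classical proofs without majority ask for $\eps'=\exp(-\poly(1/\eps))$.

We show that the threshold for $\AC^0$ is $\log(1/\eps')=\eps^{-2/3}$, up to polylogarithmic factors. For every size $S$ and depth $d$, the theorem is false at $\eps'=\exp(-\Omega_d(\eps^{-2/3}))$. It is true at $\eps'=\exp(-\eps^{-2/3}\,\polylog)$, even if the pseudorandom distribution fools only conjunctions. When the model has to match only individual bits, we also determine the dependence on the circuit size, for all sizes. Under the weaker hypothesis of pseudodensity, the exponent $2/3$ becomes $2$.
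\end{abstract}

\section{Introduction}

A distribution may appear to have high entropy in several senses, and the dense model theorem relates them. Let $\cF$ be a class of tests $f:\{0,1\}^n\to\{0,1\}$, and let $\bU$ be uniform on $\{0,1\}^n$. Two random variables are \emph{$\eps$-indistinguishable} if the acceptance probabilities of each test on them differ by at most $\eps$. A random variable is \emph{$\eps$-pseudorandom} if it is $\eps$-indistinguishable from $\bU$. We call $\bZ$ \emph{$\delta$-dense in $\bX$} if $\delta\Pr[\bZ=x]\le\Pr[\bX=x]$ for all $x$, and simply \emph{$\delta$-dense} if $\bX=\bU$. Impagliazzo and McGuire \cite{IM} compare three computational versions of density.

\begin{description}
\item[Dense model.] $\bZ$ has a \emph{$\delta$-dense $\eps$-model} if it is $\eps$-indistinguishable from a $\delta$-dense random variable.
\item[Density in a pseudorandom distribution.] $\bZ$ is $\delta$-dense in some $\eps'$-pseudorandom $\bX$.
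\item[Pseudodensity.] $\bZ$ is \emph{$(\eps',\delta)$-pseudodense} if $\delta\,\E f(\bZ)\le\E f(\bU)+\eps'$ for all $f\in\cF$.
\end{description}

With $\eps'=\eps$, each property implies the next. A dense model theorem is an implication in the other direction. We ask how small $\eps'$ has to be for such an implication to hold when the tests are constant-depth circuits. Throughout, $\Lambda=\ln(1/\delta)$.

\subsection{The dense model theorem}

When majorities are available, the loss in the error is small.

\begin{thm}[\cite{RTTV,Zhang}; see \cite{IM}]\label{thm:maj}
Let $\cF$ contain the constants and be closed under complement. If $\bZ$ is $(\eps\delta,\delta)$-pseudodense for majorities of $k=O(\Lambda/\eps^2)$ tests from $\cF$, then $\bZ$ has a $\delta$-dense $O(\eps)$-model with respect to $\cF$.
\end{thm}

The version that comes from additive combinatorics \cite{GT,TZ,Gowers,RTTV} uses only products of tests. It assumes density in an $\eps'$-pseudorandom distribution with $\eps'=\exp(-\poly(1/\eps,1/\delta))$. Impagliazzo and McGuire ask whether one has to choose between majorities and such a small error.

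Let $\cC(S,d)$ be the class of depth-$d$ circuits with at most $S$ unbounded fan-in AND and OR gates, whose inputs are literals. We always assume $S,d\ge2$ and write
\[
L=(c_0\log S)^{d-1},
\]
where $c_0\ge1$ is the absolute constant in the switching lemma (Theorem~\ref{thm:switch}). The first separation in \cite{IM} is a random variable that is $\delta$-dense in an $\eps'$-pseudorandom distribution for $\cC(S,d)$ and has no $\delta$-dense $\eps$-model. It applies when
\begin{equation}\label{eq:IM}
\delta\ge\eps'/8\qquad\text{and}\qquad L\le O\Big(\frac{\sqrt{\eps'\Lambda}}{\eps\log(1/\eps')}\Big).
\end{equation}
These conditions force $\eps'=\Omega((\eps L)^2)$. They leave open every error between about $\eps^2$ and $\exp(-\poly(1/\eps))$.

\subsection{Contributions}

Our first result is a counterexample with exponentially small error. Let $\cP_b$ consist of the parities of between $1$ and $b$ variables and their complements, so that $\cP_1$ is the class of literals. The letters $c$ and $C$ denote positive absolute constants, unless a subscript $d$ indicates a dependence on the depth.

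\begin{restatable}{thm}{thmfalse}\label{thm:false}
Let $0<\eps\le1/8$ and $0<\delta\le1/2$, let $1\le b\le L$ be an integer, and let $n\ge Cb\Lambda/\eps^2$. Put
\[
\eps'=\exp\Big(-c\,\Lambda^{1/3}\Big(\frac{b}{\eps L}\Big)^{2/3}\Big).
\]
There is a random variable $\bD$ over $\{0,1\}^n$ that is $\delta$-dense in an $\eps'$-pseudorandom distribution for $\cC(S,d)$, but has no $\delta$-dense $\eps$-model with respect to $\cP_b$.
\end{restatable}

The distinguishers in \cite{IM} are literals, which is the case $b=1$. For constant $\delta$, Theorem~\ref{thm:false} lowers their error from about $(\eps L)^2$ to $\exp(-\Omega((\eps L)^{-2/3}))$. At $\eps'=\eps\delta$, it extends the range of $L$ from about $\eps^{-1/2}$ to about $\eps^{-1}$.

Larger $b$ removes the restriction on the size altogether. The parity of $w^{d-1}$ bits has depth-$d$ circuits of size $2^{O(dw)}$. Hence $\cP_b\subseteq\cC(S,d)$ for some $b\le L$ with $b=\Omega_d(L)$, and we obtain the following.

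\begin{cor}\label{cor:false}
For all $S,d\ge2$, $\eps\le1/8$, $\delta\le1/2$ and $n\ge CL\Lambda/\eps^2$, the dense model theorem for $\cC(S,d)$ is false at $\eps'=\exp(-c_d\,\Lambda^{1/3}\eps^{-2/3})$.
\end{cor}

The usual proof with products approximates $\max(u,0)$ uniformly by a polynomial. By Bernstein's theorem, accuracy $\eps$ requires degree $\Omega(1/\eps)$ (see \cite{DL}). One might therefore expect the true exponent to be $1$. Our second result shows that it is $2/3$.

\begin{restatable}{thm}{thmtrue}\label{thm:true}
Let $0<\eps,\delta\le1/2$ and $K\ge\eps^{-2/3}\big(\log\frac{nS}{\eps\delta}\big)^{Cd}$. Suppose that $\bX$ is $e^{-K}$-pseudorandom for conjunctions of at most $K$ literals. Then every $\bD$ that is $\delta$-dense in $\bX$ has a $\delta$-dense $\eps$-model with respect to $\cC(S,d)$.
\end{restatable}

Conjunctions belong to $\cC(S,d)$, so this is a dense model theorem with the same class of tests in the hypothesis and the conclusion. Suppose that $d$ is fixed, that $n$, $S$ and $1/\delta$ are at most quasipolynomial in $1/\eps$, and that $n$ is as large as Corollary~\ref{cor:false} requires. Then the threshold for $\cC(S,d)$ satisfies
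\[
\Omega(\eps^{-2/3})\ \le\ \log(1/\eps')\ \le\ \eps^{-2/3}\,\polylog(1/\eps).
\]

For literals we can also match the dependence on $S$ in Theorem~\ref{thm:false}. The logarithmic factor below does not involve $S$, so the result remains sharp for circuits of exponential size.

\begin{restatable}{thm}{thmlit}\label{thm:lit}
Let $0<\eps,\delta\le1/2$ and $K\ge C_d\big(1+(\eps L)^{-2/3}\big)\big(\log\frac{n}{\eps\delta}\big)^{Cd}$. If $\bD$ is $\delta$-dense in an $e^{-K}$-pseudorandom distribution for $\cC(S,d)$, then $\bD$ has a $\delta$-dense $\eps$-model with respect to $\cP_1$.
\end{restatable}

Finally, pseudodensity has a different threshold.

\begin{restatable}{thm}{thmpd}\label{thm:pd}
Let $\eps,\delta,b,n$ be as in Theorem~\ref{thm:false}, and put $\eps'=\exp\big(-\frac{c}{\Lambda}(\frac{b}{\eps L})^2\big)$. There is a random variable $\bZ$ over $\{0,1\}^n$ that is $(\eps',\delta)$-pseudodense for $\cC(S,d)$, but has no $\delta$-dense $\eps$-model with respect to $\cP_b$.
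\end{restatable}

The exponent $2$ is optimal once conjunctions of tests are allowed. Indeed, a majority of $k$ tests from $\cC(S,d)$ is a sum of at most $2^k$ tests from $\cC(kS+1,d+1)$. By Theorem~\ref{thm:maj}, pseudodensity for the latter class with $\eps'=\exp(-O(\Lambda/\eps^2))$ gives a model for $\cC(S,d)$.

We do not determine the polylogarithmic factors. In particular, for very small $\delta$ we do not know whether the factor $\Lambda^{1/3}$ in Theorem~\ref{thm:false} is optimal. As in the statements of \cite{IM}, the model must have the same density $\delta$ as the hypothesis. We do not study models of smaller density.

\subsection{Related work}

\paragraph{Computational entropy and dense models.}
Barak, Shaltiel and Wigderson \cite{BSW} compared notions of computational entropy and separated two of them for bounded-width read-once branching programs. Zhang \cite{Zhang} and Watson \cite{Watson} proved query and advice lower bounds for black-box proofs of the dense model theorem. The closest work is \cite{IM}, from which we take the question and the idea of ruling out a model through the average bias of the bits. Its pseudodensity examples are biased coins; the $\AC^0$ example also rules out density in a pseudorandom distribution, and has $\log(1/\eps')$ of order $\eps^{-1/2}/L$ at constant $\delta$. Prendiville's survey \cite{Pre} states a bound with exponent $2/3$ for a different class of tests, the linear phases on an interval of integers. We make no use of that bound.

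\paragraph{The coin problem.}
Random restrictions show that $\AC^0$ cannot detect a small bias in independent coins \cite{CGR,Tal,IM}. We run this argument with an imaginary bias. Symmetric pseudorandom distributions with unusual weight distributions are studied in \cite{DILV}. Theorem~\ref{thm:lit} uses the circuits for the coin problem of O'Donnell and Wimmer \cite{OW} and Amano \cite{Amano}.

\paragraph{Bounded independence and moments.}
Comparing the Stieltjes transforms of measures with the same moments by means of Christoffel functions is classical \cite{Akh}. The moment problem was applied to bounded independence in \cite{BGP,KM}, and \cite{DGJSV} treats halfspaces by polynomial approximation. We use a multivariate Christoffel function, and we need an error proportional to $\delta$. Our restriction rule adapts the Fourier tail argument of Linial, Mansour and Nisan \cite{LMN}. Lemma~\ref{lem:linearize} is in the spirit of the multi-switching lemmas of \cite{Hastad,IMP}.

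\subsection{Technical overview}

\subsubsection{Theorems \ref{thm:false} and \ref{thm:pd}}

Take $b=1$ and constant $\delta$, and let $H$ be the weight of an $m$-bit string. We give $\bX$ a density of the form $1+\frac12\cos(\omega H+\text{phase})$, up to a small correction. For $\omega\le1/(8L)$, circuits detect this ripple only with advantage $e^{-\Omega(m\omega^2)}$. For a suitable phase, the ripple raises the mean of $H/m$ on the top $\delta$ fraction of the distribution by about $m^{-3/2}\omega^{-2}$. Equating this with $\eps$ gives the exponent $2/3$. For pseudodensity it is enough that the ripple has a small multiplicative effect on each test, and this allows a much lower frequency.

\subsubsection{Theorems \ref{thm:true} and \ref{thm:lit}}

By duality, we must show that $\bX$ fools $\max(g-t,0)$, where $g$ is an average of tests. We bound the error by an integral of distances from $1$ to the functions $(g-z)r$, where $z$ is complex and $r$ has low degree. These are $L_2$ distances under the uniform distribution, so we can estimate them on random subcubes.

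The saving comes from two sources. Evaluating $k$ random tests reduces the standard deviation of $g$ to about $k^{-1/2}$. A restriction that keeps about a $1/k$ fraction of the variables then makes $g$ almost affine. We charge the error on each resulting subcube to the gap in Jensen's inequality there. The average gap is about $1/k$ times the standard deviation. Both steps cost degree about $k$, and the error is about $k^{-3/2}$.

\section{Technical tools}

We identify $\{0,1\}^n$ with $\{\pm1\}^n$, while tests keep their values in $\{0,1\}$. We write $\chi_I(x)=\prod_{i\in I}x_i$ and $u_+=\max(u,0)$. Norms, expectations and probabilities involving a function on a cube or subcube refer to the uniform distribution unless stated otherwise.

For $Y=\sum_i a_ix_i$ and $q\ge2$, we use Khintchine's inequality $\|Y\|_q\le\sqrt q\,\|Y\|_2$. We also use the Paley--Zygmund bound
\begin{equation}\label{eq:PZ}
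\Pr\big[|Y|\ge\|Y\|_2/2\big]\ge3/16 .
\end{equation}

\subsection{Dense distributions and duality}

Suppose that $H(\bU)$ has distribution $\mathrm{Bin}(m,1/2)$ and $\bM$ is $\delta$-dense. Jensen's inequality gives $\exp(s\,\E[H(\bM)-m/2])\le e^{s^2m/8}/\delta$ for all real $s$. Therefore
\begin{equation}\label{eq:chang}
|\E H(\bM)-m/2|\le\sqrt{m\Lambda/2}.
\end{equation}

The next lemma is the standard duality step \cite{RTTV,Gowers}. An \emph{average of tests} is a convex combination of them.

\begin{lemma}\label{lem:dual}
Let $\cF$ be closed under complement, let $A\ge0$, and let $\bD$ be $\delta$-dense in $\bX$. Suppose that
\[
\E(g(\bX)-\theta-\eps)_+\le\E(g-\theta)_++A\eps\delta
\]
whenever $g$ is an average of tests from $\cF$, $\theta\in[0,1-\eps]$ and $\Pr[g>\theta]\le\delta$. Then $\bD$ has a $\delta$-dense $(A+1)\eps$-model with respect to $\cF$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to find for each $g$ a $\delta$-dense $\bM$ with $\E g(\bD)\le\E g(\bM)+(A+1)\eps$. Choose $\theta\in[0,1]$ with $\Pr[g>\theta]\le\delta\le\Pr[g\ge\theta]$. Let $\bM$ be the $\delta$ fraction of $\bU$ on which $g$ is largest, splitting ties fractionally. Then $\E g(\bM)=\theta+\E(g-\theta)_+/\delta$. On the other hand,
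\[
\E g(\bD)\le\theta+\eps+\E(g(\bX)-\theta-\eps)_+/\delta .
\]
The last term vanishes if $\theta>1-\eps$, and otherwise the hypothesis applies.
\end{proof}

\subsection{Random restrictions and the switching lemma}

A restriction $\rho\sim R_p$ puts each variable in the set $J$ of \emph{live} variables independently with probability $p$, and fixes the others uniformly. We write $DT(f)$ for decision tree depth.

\begin{thm}[Rossman \cite{Rossman}]\label{thm:switch}
For $f\in\cC(S,d)$ and every integer $j\ge1$, we have $\Pr_{\rho\sim R_p}[DT(f|_\rho)\ge j]\le(pL)^j$.
\end{thm}

Let $T_s$ be the noise operator, defined by $T_s\chi_I=s^{|I|}\chi_I$. The mean of $g$ on the subcube through $x$ with live set $J$, averaged over $J$, is $T_{1-p}g(x)$.

\begin{claim}\label{claim:markov}
If $g$ has degree at most $\ell$, $q\ge1$, and $\|g-\mu\|_q\le N$ for a constant $\mu$, then $\|g-T_{1-p}g\|_q\le p\ell^2N$.
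\end{claim}

\begin{proof}
For $s\in[-1,1]$, the operator $T_s$ is a contraction on $L_q$. Apply a linear functional of norm one to $T_s(g-\mu)$. The result is a polynomial in $s$ of degree at most $\ell$, bounded by $N$ on $[-1,1]$. By Markov's inequality for polynomials \cite{DL}, its derivative is bounded there by $\ell^2N$. Integrate from $1-p$ to $1$.
\end{proof}

\subsection{Bounded independence and the coin problem}

\begin{thm}[Braverman \cite{Braverman}, Harsha and Srinivasan \cite{HS}]\label{thm:HS}
For some $k=(\log(nS))^{O(d)}\log(1/\eta)$, every $k$-wise uniform distribution is $\eta$-pseudorandom for $\cC(S,d)$.
\end{thm}

\begin{thm}[Alon, Goldreich and Mansour \cite{AGM}]\label{thm:AGM}
If $|\E\chi_I(\bX)|\le\eta$ whenever $1\le|I|\le k$, then $\bX$ is within statistical distance $(n+1)^k\eta$ of a $k$-wise uniform distribution.
\end{thm}

\begin{thm}[\cite{OW,Amano}; see {\cite[Theorem 3]{LSSTV}}]\label{thm:coin}
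For fixed $d\ge2$ and $0<\alpha<1/2$, there is a monotone depth-$d$ formula of size $\exp(O_d(\alpha^{-1/(d-1)}))$ with the following property. Its acceptance probability $\varphi(u)$ on independent $\{0,1\}$-valued inputs of mean $u$ satisfies $\varphi(1/2-\alpha)\le0.1$ and $\varphi(1/2+\alpha)\ge0.9$.
\end{thm}

Passing to the dual formula if necessary, we may assume that its top gate is an AND.

\section{Proofs of Theorems \ref{thm:false} and \ref{thm:pd}}

Take $m$ disjoint blocks $B_1,\dots,B_m$ of $b$ variables each, with $m$ even. Put
\[
y_j=\chi_{B_j}(x),\qquad H=\sum_{j=1}^m\frac{1+y_j}{2},\qquad \kappa=\frac{b}{8L},\qquad u=\sqrt{\Lambda/m}.
\]
Then $H/m$ is an average of tests from $\cP_b$. We always have $m=O(\Lambda/\eps^2)$ below. It is enough to work with $n=mb$, since appending independent uniform bits preserves all the properties in the two theorems.

We first show that circuits barely correlate with a wave in $H$.

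\begin{lemma}\label{lem:corr}
For $f\in\cC(S,d)$, $0<\omega\le\kappa$ and $s\ge0$,
\[
\big|\E[f e^{\ii\omega H}]\big|\le e^{-m\omega^2/8}\Big(e^{s\omega^2/(2\kappa^2)}\,\E f+2e^{-s}\Big).
\]
\end{lemma}

\begin{proof}
We have
\[
e^{\ii\omega H}=e^{\ii\omega m/2}\cos^m(\omega/2)\prod_j\big(1+\ii\tan(\omega/2)\,y_j\big),
\]
and $\cos^m(\omega/2)\le e^{-m\omega^2/8}$. Let $p=1/(4L)$. Under $R_p$, each block independently contains a live variable with probability $\eta=1-(1-p)^b\ge pb/2=\kappa$. Put $\beta=\tan(\omega/2)/\eta$, so that $\beta\le\omega/\kappa\le1$. For every $x$,
\[
\prod_j\big(1+\ii\tan(\omega/2)\,y_j\big)=\E_J\prod_{j:\,B_j\cap J\ne\emptyset}(1+\ii\beta y_j).
\]

Fix $\rho$ and condition on a leaf of an optimal decision tree for $f|_\rho$. The factors on the right are independent. A factor has mean $1$ unless all live variables of its block have been queried. This happens for at most $DT(f|_\rho)$ factors, each of modulus $(1+\beta^2)^{1/2}$. Summing over accepting leaves gives
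\[
\big|\E[f e^{\ii\omega H}]\big|\le e^{-m\omega^2/8}\,\E_\rho\Big[(1+\beta^2)^{DT(f|_\rho)/2}\,\E[f|_\rho]\Big].
\]
Restrictions with $DT(f|_\rho)\le s$ contribute at most $e^{s\beta^2/2}\,\E f$ to the last expectation. By Theorem~\ref{thm:switch}, the others contribute at most $\sum_{j>s}2^{j/2}4^{-j}\le2e^{-s}$.
\end{proof}

Let $h_0$ be the least integer with $\Pr[H>h_0]\le\delta$. Define $\mu(x)$ to be $1$ if $H>h_0$ and $0$ if $H<h_0$. If $H=h_0$, give it the value $\nu\in[0,1]$ that makes $\E\mu=\delta$. Every $\delta$-dense $\bM$ satisfies
\begin{equation}\label{eq:top}
\E H(\bM)\le\E[\mu H]/\delta .
\end{equation}
Put $a(\omega)=\E[\mu e^{\ii\omega H}]$ and $P=\Pr[H=h_0]$. The following binomial estimate is proved in the appendix.

\begin{restatable}{claim}{claimbinom}\label{claim:binom}
There are absolute constants $c_1,C_1>0$ such that, whenever $C_1u/2\le\omega\le1/8$, we have $P\ge c_1\delta u$ and $0.9P/\omega\le|a(\omega)|\le1.1P/\omega$.
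\end{restatable}

We may take $C_1$ as large as we like. We now choose a wave that preserves the mass of $\mu$ and increases its mean weight.

\begin{lemma}\label{lem:construct}
Suppose that $C_1u\le\omega_0\le\kappa$. There are $\omega\in[\omega_0/2,\omega_0]$ and distributions $\bD,\bW$, respectively $(2\delta/3)$-dense and $(1/4)$-dense, with these properties.
\begin{enumerate}
\item For every $\delta$-dense $\bM$, we have $\E H(\bD)-\E H(\bM)\ge c_1u/(2\omega_0^2)$.
\item The mixture $\bX=\delta\bD+(1-\delta)\bW$ satisfies, for every test $f$,
\[
|\E f(\bX)-\E f|\le\tfrac12\big|\E[fe^{\ii\omega H}]\big|+e^{-m\omega^2/8}\,\E f .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Claim~\ref{claim:binom}, $a$ does not vanish on $[\omega_0/2,\omega_0]$, and $|a(\omega_0/2)|-|a(\omega_0)|\ge0.7P/\omega_0$. The mean value theorem gives $\omega$ in this interval with $-|a|'(\omega)\ge P/\omega_0^2$. Let
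\[
\zeta=-\ii\,\overline{a(\omega)}/|a(\omega)|,\qquad \psi=\operatorname{Re}(\zeta e^{\ii\omega H}).
\]
Since $\E[\mu He^{\ii\omega H}]=-\ii a'(\omega)$, we have
\[
\E[\mu\psi]=0,\qquad \E[\mu\psi H]=-|a|'(\omega)\ge c_1\delta u/\omega_0^2 .
\]

Put $\xi=\E\psi/(2(1-\delta))$. Then $|\xi|\le|\E\psi|\le e^{-m\omega^2/8}\le1/2$, because $m\omega^2\ge C_1^2\Lambda/4$. Give $\bD$ and $\bW$ the following densities relative to $\bU$:
\[
\frac{\mu\,(1+\psi/2)}{\delta}\qquad\text{and}\qquad\frac{(1-\mu)(1+\psi/2-\xi)}{1-\delta}.
\]
Both are nonnegative with mean $1$, and they are bounded by $3/(2\delta)$ and $4$. The first property follows from \eqref{eq:top}. The second holds because $\bX$ has density $1+\psi/2-\xi(1-\mu)$.
\end{proof}

Before choosing parameters, we dispose of a degenerate range. Let $C_2$ be a large absolute constant, and suppose that $\kappa<C_2\eps\Lambda$. If $c$ is small enough, then $\eps'\ge\delta$ in both theorems. Take the least even $m\ge8\Lambda$, and let $\bD$ be a point mass with $H=m$. It is $\delta$-dense in $\delta\bD+(1-\delta)\bU$, which is $\delta$-pseudorandom for all tests. In particular it is $(\delta,\delta)$-pseudodense. By \eqref{eq:chang}, every $\delta$-dense $\bM$ has $\E H(\bM)/m\le3/4$, so $\bD$ has no model. We may therefore assume
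\begin{equation}\label{eq:range}
\kappa\ge C_2\eps\Lambda .
\end{equation}

\thmfalse*

\begin{proof}
Take $\omega_0=\kappa$, and let $m$ be the largest even integer with $c_1\sqrt\Lambda/(2m^{3/2}\kappa^2)>\eps$. By \eqref{eq:range},
\[
m\kappa^2=\Theta\big(\Lambda^{1/3}(\kappa/\eps)^{2/3}\big),\qquad m\kappa^2\ge C_1^2\Lambda,\qquad m=O(1/(\Lambda\eps^2)).
\]
Thus Lemma~\ref{lem:construct} applies. Its first property shows that $H/m$ separates $\bD$ from every $\delta$-dense $\bM$ by more than $\eps$. Hence some test in $\cP_b$ distinguishes $\bD$ from $\bM$ with advantage more than $\eps$. By the second property and Lemma~\ref{lem:corr} with $s=0$, the distribution $\bX$ fools $\cC(S,d)$ with error at most $3e^{-m\kappa^2/32}\le e^{-m\kappa^2/64}$.
\end{proof}

\thmpd*

\begin{proof}
Take $\omega_0=Au$ for a large constant $A\ge C_1$, chosen before $C_2$. Let $m$ be the largest even integer with $c_1/(4A^2\sqrt{\Lambda m})>\eps$. Then $m=\Theta(1/(\Lambda\eps^2))$, and \eqref{eq:range} gives $\omega_0\le\kappa$. Apply Lemma~\ref{lem:construct}, and then Lemma~\ref{lem:corr} with $s=m\kappa^2/8$. For every $f\in\cC(S,d)$ we get
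\[
\E f(\bX)\le(1+\eta)\,\E f+e^{-m\kappa^2/8},\qquad\text{where }\eta=2e^{-A^2\Lambda/64}\le1 .
\]
Let $\bZ$ be the mixture $(\bD+\eta\bW)/(1+\eta)$. Since $\delta\eta\le1-\delta$, we have $\delta\,\E f(\bZ)\le\E f(\bX)/(1+\eta)$. So $\bZ$ is $(e^{-m\kappa^2/8},\delta)$-pseudodense.

The mean of $H/m$ under $\bD$ exceeds its mean under any $\delta$-dense distribution by at least $c_1/(2A^2\sqrt{\Lambda m})$. By \eqref{eq:chang}, replacing $\bD$ with $\bZ$ lowers this mean by $O(\eta\sqrt{\Lambda/m})$. The ratio of the loss to the gap is $O(\eta A^2\Lambda)$. For large $A$ this is at most $1/2$, uniformly in $\Lambda\ge\ln2$. The remaining gap exceeds $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:true}}\label{sec:true}

We construct an $O(\eps)$-model; rescaling $\eps$ then gives the theorem. Fix $\theta\in[0,1-\eps]$ and put
\[
t=\theta+\eps,\qquad\gamma=\eps\delta,\qquad q=C_3\lceil\log(1/\gamma)\rceil,\qquad\tau=\eps/q .
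\]
Here $C_3$ is an even absolute constant, large enough that each term of the form $\poly(q/\gamma)\,e^{-\Omega(q)}$ below is at most $\gamma$.

\subsection{A Christoffel function}

For a $[0,1]$-valued function $g$ on a cube and for $z=t+\ii y$ with $y>0$, define
\[
\lambda_K(g,y)=\min_{\deg r\le K}\|1-(g-z)r\|_2^2,\qquad
\Gamma_K(g)=\int_\gamma^{1/\gamma}\lambda_K(g,y)\,dy .
\]
The minimum is over multilinear polynomials with complex coefficients. Taking $r=0$ gives $\lambda_K\le1$ and $\Gamma_K\le1/\gamma$. For the minimizer, $(g-z)r$ is an orthogonal projection of $1$, so
\begin{equation}\label{eq:rnorm}
\|r\|_2\le1/y .
\end{equation}

Although $\Gamma_K$ is defined under the uniform distribution, it controls the error under $\bX$.

\begin{lemma}\label{lem:transfer}
Suppose that $|\E[(g^j\chi_I)(\bX)]-\E[g^j\chi_I]|\le\gamma^6(n+1)^{-K}$ for all $j\in\{0,1,2\}$ and $|I|\le2K$. Then
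\[
\E(g(\bX)-t)_+\le\E(g-t)_++\Gamma_K(g)+O(\gamma).
\]
\end{lemma}

\begin{proof}
Write $\Delta(h)=\E h(\bX)-\E h$. Fix $y\in[\gamma,1/\gamma]$, let $r$ be the minimizer, and put $\phi=1-(g-z)r$. We have the identity
\[
\frac1{g-z}=r(1+\phi)+\frac{\phi^2}{g-z}.
\]
Since $|g-z|\ge y$, it follows that
\[
y\,\Big|\Delta\Big(\frac1{g-z}\Big)\Big|\le\big|\Delta\big(yr(1+\phi)\big)\big|+\big|\Delta(|\phi|^2)\big|+2\lambda_K(g,y).
\]
By \eqref{eq:rnorm}, the coefficients of $r$ have absolute sum at most $(n+1)^{K/2}/\gamma$. Hence $yr(1+\phi)$ and $|\phi|^2$ are linear combinations of the functions $g^j\chi_I$ in the hypothesis, with coefficients of absolute sum $O(\gamma^{-4}(n+1)^K)$. The first two terms on the right are therefore $O(\gamma^2)$.

Now use
\[
(g-t)_+=\frac{g-t}2+\frac1\pi\int_0^\infty\frac{(g-t)^2}{(g-t)^2+y^2}\,dy .
\]
The integrand equals $1-y\operatorname{Im}\frac1{g-z}$. The part of the integral outside $[\gamma,1/\gamma]$ lies between $0$ and $2\gamma$. Applying $\Delta$ gives $\Delta((g-t)_+)\le\frac2\pi\Gamma_K(g)+O(\gamma)$.
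\end{proof}

We estimate $\Gamma_K$ using four rules.

\begin{lemma}\label{lem:rules}
Let $g$ and $g'$ take values in $[0,1]$.
\begin{enumerate}
\item[(a)] Let $\sigma$ be the subcube reached by a uniform input in a possibly random decision tree of depth at most $h$. Then $\Gamma_{K+h}(g)\le\E_\sigma\Gamma_K(g|_\sigma)$.
\item[(b)] For $0<p\le1$ and $K'=\lceil2(K+q)/p\rceil$, we have $\Gamma_{K'}(g)\le2\,\E_{\rho\sim R_p}\Gamma_K(g|_\rho)+\gamma$.
\item[(c)] $\Gamma_K(g)\le2\Gamma_K(g')+2\gamma^{-3}\|g-g'\|_\infty^2$.
\item[(d)] If $\deg g\le\ell$ and $\|g-\mu\|_{2q}\le N$ for a real constant $\mu$, then
\[
\Gamma_{q\ell}(g)\le2N\cdot\one\big[|\mu-t|<2N\big]+\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply the minimizer at each leaf by the indicator of that leaf, and sum. Then average over the choice of tree.

For (b), fix $y$. Given a live set $J$, let $r_J$ be the function on the whole cube that agrees with the degree-$K$ minimizer on each subcube with live set $J$. Then $\|r_J\|_2\le1/\gamma$, and the Fourier coefficient $\widehat{r_J}(I)$ vanishes when $|I\cap J|>K$. Put $r=\E_Jr_J$. By convexity,
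\[
\|1-(g-z)r\|_2^2\le\E_\rho\lambda_K(g|_\rho,y).
\]
For $|I|>K'$, the Cauchy--Schwarz inequality and a Chernoff bound give
\[
|\widehat r(I)|^2\le\Pr\big[|I\cap J|\le K\big]\cdot\E_J|\widehat{r_J}(I)|^2\le e^{-q/4}\,\E_J|\widehat{r_J}(I)|^2 .
\]
Thus truncating $r$ to degree $K'$ changes it by at most $e^{-q/8}/\gamma$ in $L_2$. Since $|g-z|\le2/\gamma$, we obtain $\lambda_{K'}(g,y)\le2\,\E_\rho\lambda_K(g|_\rho,y)+8\gamma^{-4}e^{-q/4}$. Integrate over $y$.

For (c), use the minimizer for $g'$ together with \eqref{eq:rnorm}.

For (d), the expression $1-((g-\mu)/(z-\mu))^q$ is a polynomial in $g$ that vanishes at $g=z$. It therefore equals $(g-z)r$ with $\deg r\le q\ell$. This gives $\lambda_{q\ell}(g,y)\le4^{-q}$ whenever $|z-\mu|\ge2N$. That condition can fail only if $|\mu-t|<2N$ and $y<2N$, and then we use $\lambda_{q\ell}\le1$.
\end{proof}

\subsection{Almost affine functions}

Define the \emph{Jensen gap} of a real function $h$ by
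\[
G(h)=\E(h-t)_+-(\E h-t)_+=\min\{\E(h-t)_+,\ \E(t-h)_+\}.
\]
By convexity, splitting the cube into subcubes can only decrease the average gap. Also, $(\E h-t)_+\ge(\E h-t)\Pr[h>t]$, and so
\begin{equation}\label{eq:gap}
G(h)\le\E\big[(h-\E h)\,\one[h>t]\big].
\end{equation}

Call $g$ \emph{almost affine} if $0\le g-Y\le\tau$ everywhere for some affine function $Y$.

\begin{lemma}\label{lem:affine}
Let $g$ be $[0,1]$-valued, almost affine, and of degree at most $\ell$, where $\ell\ge1$. For some $K=O(q^4\ell)$ depending only on $q$ and $\ell$,
\[
\Gamma_K(g)\le2q\,G(g)+4\eps\Pr[g>\theta]+O(\gamma).
\]
\end{lemma}

\begin{proof}
Write $Y=\E Y+\sum_ia_ix_i$ with $|a_1|\ge|a_2|\ge\cdots$, appending zero coefficients if needed. Let $v^2=\sum_{i>q}a_i^2$ and $w=v/(2\sqrt q)$. Note that $w\le1$.

\emph{Mass near the threshold.} Partition the indices into their $q$ residue classes modulo $q$, and let $Y_j$ be the sum of $a_ix_i$ over class $j$. Since the coefficients are sorted, $\E Y_j^2\ge v^2/q=4w^2$ for every $j$. By \eqref{eq:PZ} and independence, some $Y_j$ is at most $-w$ except with probability $(29/32)^q\le\gamma$. If this holds and $|Y-t|\le w$, negating the variables of class $j$ gives a point with $Y\ge t+w$. Each such negation preserves the uniform measure, so
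\[
\Pr[|Y-t|\le w]\le q\Pr[Y\ge t+w]+\gamma .
\]
The same bound holds with $\Pr[Y\le t-w]$ on the right. Consequently
\begin{equation}\label{eq:flip}
w\Pr[|Y-t|\le w]\le q\,G(Y)+\gamma .
\end{equation}

\emph{Reducing the variance.} Put $Q=512q^3$. Query the first $q+Q$ variables, and then apply $R_{1/Q}$ to the rest. Let $\sigma$ be the resulting subcube, $J$ its live set, and $\mu_\sigma$ the mean of $Y$ on it. Every unqueried variable has $a_i^2\le v^2/Q$, and these squares sum to at most $v^2$. By a Chernoff bound, $\sum_{i\in J}a_i^2\le qv^2/Q$ except with probability $2^{-q}$. Call $\sigma$ \emph{good} in this case. On a good subcube, Khintchine's inequality gives
\[
\|Y-\mu_\sigma\|_{2q}\le w/8,\qquad\|g-\mu_\sigma\|_{2q}\le N:=w/8+\tau .
\]
Rules (a), (b) and (d) now show that, for some $K=O(q^4\ell)$,
\[
\Gamma_K(g)\le4N\Pr\big[\sigma\text{ is good and }|\mu_\sigma-t|<2N\big]+O(\gamma).
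\]

Suppose first that $w\ge8\tau$, so that $N\le w/4$. On each subcube counted by this probability, at least half of the points satisfy $|Y-t|\le w$. By \eqref{eq:flip}, $\Gamma_K(g)\le2q\,G(Y)+O(\gamma)$. To replace $Y$ with $g$, note that
\[
G(Y)\le G(g)+\tau\,\one[\E Y>t-\tau]\le G(g)+2\tau\Pr[g>\theta].
\]
The last step uses $g\ge Y$ and the symmetry of $Y$ about its mean. Since $q\tau=\eps$, the lemma follows in this case.

Suppose instead that $w<8\tau$, so that $N\le2\tau$. Each subcube counted has $\mu_\sigma>t-4\tau\ge\theta$. By symmetry, $g>\theta$ on at least half of it. Hence $\Gamma_K(g)\le16\tau\Pr[g>\theta]+O(\gamma)$, which is enough.
\end{proof}

\subsection{Averages of decision trees}

All decision trees being averaged have outputs in $\{0,1\}$, and no path queries a variable twice. We show that a restriction and a few queries make such an average almost affine.

\begin{lemma}\label{lem:linearize}
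Let $g$ be an average of decision trees of depth at most $\ell$, and suppose that $4\ell^2p^2\le\tau$. After a restriction $\rho\sim R_p$, there is a random decision tree of depth at most $2q$ on the live variables such that $g$ is almost affine on the leaf reached by a uniform input, except with overall probability $2^{-q}$.
\end{lemma}

\begin{proof}
Write $g=\E_{f\sim\nu}f$. Draw a uniform input $x$ and, independently, the live set $J$; the restriction agrees with $x$ outside $J$. At any stage, prune each tree $f$ according to the restriction and the queries made so far. Call $f$ \emph{wide} if at least two query nodes remain. A tree that is not wide computes an affine function. So if the wide trees have total weight at most $\tau$, the restricted $g$ is almost affine, and we stop.

Otherwise, draw $f$ from $\nu$ conditioned on being wide. Let $i$ be the variable at the root of the pruned tree, and let $i'$ be the variable at a child of the root that is a query node. Query both variables. This is one round, and we give up after $q$ rounds.

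The original tree $f$ reads $i$ on input $x$. It reads $i'$ either on $x$ or on $x$ with bit $i$ flipped. Thus $(i,i')$ belongs to a list $\Pi(f,x)$ of at most $2\ell^2$ pairs that does not depend on $J$. If $q$ rounds take place, with trees $f_1,\dots,f_q$, then one can pick a pair from each list $\Pi(f_j,x)$ so that the $2q$ variables are distinct and lie in $J$.

For fixed $x,f_1,\dots,f_q$, this last event has probability at most $(2\ell^2p^2)^q$ over $J$. For fixed $x$ and $J$, the probability that the procedure draws $f_1,\dots,f_q$ is at most $\prod_j(\nu(f_j)/\tau)$. Summing over sequences, $q$ rounds take place with probability at most $(2\ell^2p^2/\tau)^q\le2^{-q}$.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $g$ be an average of decision trees of depth at most $\ell$, with $\|g-\mu\|_q\le N$ for a constant $\mu$. Let $0<p\le1$, and suppose that $\ell=1$ or $4\ell^2p^2\le\tau$. For some $K=O(q^4\ell/p)$ depending only on $q,\ell,p$,
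\[
\Gamma_K(g)\le O(qp\ell^2N+\eps)\Pr[g>\theta]+O(\gamma).
\]
\end{lemma}

\begin{proof}
Apply $R_p$ and then the tree of Lemma~\ref{lem:linearize}. If $\ell=1$, then $g$ is already affine and no tree is needed. Use Lemma~\ref{lem:affine} at the almost affine leaves and $\Gamma\le1/\gamma$ at the others. The queries do not increase the average Jensen gap, so rules (a) and (b) give
\[
\Gamma_K(g)\le4q\,\E_\rho G(g|_\rho)+8\eps\Pr[g>\theta]+O(\gamma).
\]
Averaging \eqref{eq:gap} over $\rho$ gives
\[
\E_\rho G(g|_\rho)\le\E\big[(g-T_{1-p}g)\,\one[g>t]\big].
\]
The function $|g-T_{1-p}g|$ is at most $1$. By Claim~\ref{claim:markov}, it exceeds $2p\ell^2N$ with probability at most $2^{-q}$. The last expectation is therefore at most $2p\ell^2N\Pr[g>\theta]+2^{-q}$.
\end{proof}

\subsection{Averages of circuits}

\begin{lemma}\label{lem:circuits}
If $g$ is an average of tests from $\cC(S,d)$, then for some $K_0=O(Lq^9\eps^{-2/3})$,
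\[
\Gamma_{K_0}(g)\le O(\eps)\Pr[g>\theta]+O(\gamma).
\]
\end{lemma}

\begin{proof}
First let $g$ be an average of decision trees of depth at most $q$. Put $k=\lceil\eps^{-2/3}\rceil$. Draw $k$ of the trees independently and evaluate all of them. This is a random decision tree of depth at most $kq$. The mean $\tilde g$ of the $k$ outputs is constant on each leaf.

For each fixed input, symmetrization and Khintchine's inequality give $\E|g-\tilde g|^q\le(q/k)^{q/2}$, where the expectation is over the sample. Hence, except with probability $2^{-q}$, the leaf $\sigma$ satisfies
\[
\|g|_\sigma-\tilde g\|_q\le N:=2\sqrt{q/k}.
\]
At these leaves, apply Lemma~\ref{lem:trees} with $\ell=q$ and $p=\eps^{2/3}/q^4$. We have $4\ell^2p^2\le\tau$ and $qp\ell^2N=O(\eps)$. Rule (a) then gives the claimed bound for $g$, with degree $O(q^9\eps^{-2/3})$.

Now let $g$ be an average of circuits, and apply $\rho\sim R_{1/(2L)}$. Obtain $g'_\rho$ from $g|_\rho$ by replacing with $0$ every restricted circuit of decision tree depth greater than $q$. Then $0\le g|_\rho-g'_\rho\le\xi_\rho$, where $\xi_\rho$ is the weight of the replaced circuits. Theorem~\ref{thm:switch} gives $\E\xi_\rho^2\le\E\xi_\rho\le2^{-q}$. The first part applies to $g'_\rho$, and $\E_\rho\Pr[g'_\rho>\theta]\le\Pr[g>\theta]$. Rules (b) and (c) finish the proof.
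\end{proof}

\thmtrue*

\begin{proof}
Let $K_0$ be as in Lemma~\ref{lem:circuits}, and put $\eta=\gamma^6(4n+4)^{-K_0}$. By Theorem~\ref{thm:HS}, $K_1$-wise uniformity fools $\cC(2S+1,d+1)$ with error $\eta/2$, for some
\[
K_1\le\eps^{-2/3}\Big(\log\frac{nS}{\eps\delta}\Big)^{O(d)}.
\]
A character $\chi_I$ is a signed sum of $2^{|I|}$ conjunctions. If $C$ is large enough, then $K\ge K_1$, and Theorem~\ref{thm:AGM} puts $\bX$ within distance $(2n+2)^{K_1}e^{-K}\le\eta/2$ of a $K_1$-wise uniform distribution. So $\bX$ is $\eta$-pseudorandom for $\cC(2S+1,d+1)$.

Let $g$ be an average of tests from $\cC(S,d)$ with $\Pr[g>\theta]\le\delta$. For $j\le2$ and $|I|\le2K_0$, the function $g^j\chi_I$ is an average of signed sums of at most $4^{K_0}$ tests from $\cC(2S+1,d+1)$. Thus the hypothesis of Lemma~\ref{lem:transfer} holds with degree $K_0$. Together with Lemma~\ref{lem:circuits}, it gives
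\[
\E(g(\bX)-t)_+\le\E(g-t)_++O(\eps\delta)\le\E(g-\theta)_++O(\eps\delta).
\]
Lemma~\ref{lem:dual} now provides a $\delta$-dense $O(\eps)$-model.
\end{proof}

\section{Proof of Theorem \ref{thm:lit}}

Keep $\theta,t,\gamma,q$ from Section~\ref{sec:true}, and put
\[
k=q\big\lceil(\eps L)^{-2/3}\big\rceil,\qquad w=\frac1{Lk},\qquad\text{so that}\qquad\frac{q^{3/2}w}{\sqrt k}\le\eps .
\]
Let $g=\frac12+\sum_ia_ix_i$ be an average of literals, with $|a_1|\ge|a_2|\ge\cdots$. Put $v^2=\sum_{i>k}a_i^2$. When $v$ is small, Lemma~\ref{lem:trees} will suffice. When $v$ is large, $g$ rarely lies near $t$, and we can use circuits to locate $g$ to within $w$.

The first lemma is a relative form of the Littlewood--Offord bound.

\begin{lemma}\label{lem:LO}
If $v^2>36kw^2$, then $\Pr[|g-t|\le2w]\le O(\sqrt{q/k})\Pr[g>t]+O(\gamma)$.
\end{lemma}

\begin{proof}
Split $\sum_ia_ix_i$ into $k$ sums $Y_j$ according to the residue of $i$ modulo $k$. Each has $\E Y_j^2\ge v^2/k>36w^2$. By \eqref{eq:PZ} and a Chernoff bound, at least $m=\lceil k/8\rceil$ of them satisfy $|Y_j|\ge3w$, except with probability $e^{-\Omega(k)}\le\gamma$.

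Condition on all the $|Y_j|$, choose $m$ of the large ones, and condition on the signs of the others. Then $h=\one[g>t]$ is a monotone function of $m$ uniform signs $s_1,\dots,s_m$. Its average sensitivity is
\[
2\,\E\Big[h\sum_js_j\Big]\le2\sqrt{qm}\,\E h+2me^{-q/2}.
\]
Consider a point with $|g-t|\le2w$. If $h=0$, flipping any negative sign changes $h$. If $h=1$, flipping any positive sign does. Both signs occur at least $m/4$ times, except with probability $2e^{-m/8}$. So the average sensitivity is at least $\frac m4(\Pr[|g-t|\le2w]-2e^{-m/8})$. Compare the two bounds and average over the conditioning.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\log S\ge A_dq$ for a large enough constant $A_d$. For each $s\in[-1/2,3/2]$, there is a function $\Phi_s:\{\pm1\}^n\to[0,1]$ that is at most $\gamma$ where $g\le s-w$ and at least $1-\gamma$ where $g\ge s$. Both $\Phi_s$ and $g\Phi_s$ are linear combinations of tests from $\cC(S,d)$, with coefficients of absolute sum $2^{O_d(kq)}$.
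\end{lemma}

\begin{proof}
Choose $\alpha=\Theta_d(1/L)$ with $1/L\le\alpha\le1/10$ so that the formula of Theorem~\ref{thm:coin} has size at most $\sqrt S$. Its acceptance probability $\varphi$ is nondecreasing. Cover $[1/2-\alpha,1/2+\alpha]$ by $O_d(k)$ subintervals of length $w/4$. One of them, say $[u_0-w/4,u_0]$, satisfies
\[
\varphi(u_0)-\varphi(u_0-w/4)=\Omega_d(1/k).
\]

Substitute for each input of the formula independently, as follows. With probability $1/4$, use a random literal from the average that defines $g$. With probability $u_0-s/4\in[0,3/4]$, use the constant $1$. Otherwise use $0$. The resulting random circuit accepts $x$ with probability
\[
F(x)=\varphi\big(u_0+(g(x)-s)/4\big).
\]
The AND of $j$ independent copies accepts with probability $F^j$. Merging the top gates keeps the depth at $d$, even if we add one more random literal. Thus $F^j$ and $gF^j$ are averages of tests from $\cC(S,d)$ for $j\le\sqrt S/2$.

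By the standard polynomial approximation of a step function (see \cite{DGJSV}), there is a polynomial $R:[0,1]\to[0,1]$ of degree $O_d(kq)$ that is at most $\gamma$ on $[0,\varphi(u_0-w/4)]$ and at least $1-\gamma$ on $[\varphi(u_0),1]$. Since $R$ is bounded on $[0,1]$, its coefficients have absolute sum $2^{O(\deg R)}$. Since $k\le q\lceil\eps^{-2/3}\rceil$, its degree is at most $\sqrt S/2$ for large $A_d$. Take $\Phi_s=R(F)$.
\end{proof}

\thmlit*

\begin{proof}
If $\log S<A_dq$, then $L=O_d(q^{d-1})$, and the result follows from Theorem~\ref{thm:true} applied to $\cC(2,2)\supseteq\cP_1$. Assume that $\log S\ge A_dq$. Let $\bX$ be the pseudorandom distribution, and suppose that $\Pr[g>\theta]\le\delta$. By Lemma~\ref{lem:dual} and a rescaling of $\eps$, it suffices to show
\begin{equation}\label{eq:goal}
\E(g(\bX)-t)_+\le\E(g-t)_++O(\eps\delta).
\end{equation}

Suppose that $v^2\le36kw^2$. Query the first $k$ variables. On each leaf, $g$ is within $N=6w\sqrt{qk}$ of a constant in $L_q$. Apply Lemma~\ref{lem:trees} with $\ell=1$ and $p=1/k$, noting that $qpN=O(\eps)$. By rule (a), $\Gamma_{K_0}(g)=O(\eps\delta)$ for some $K_0=O(q^4k)$. Each $g^j\chi_I$ with $j\le2$ and $|I|\le2K_0$ is an average of signed sums of at most $4^{K_0}$ conjunctions. Our bound on $K$ therefore lets us apply Lemma~\ref{lem:transfer}, which gives \eqref{eq:goal}.

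Suppose that $v^2>36kw^2$. Define
\[
h=(g-t)\Phi_t+w(\Phi_{t-w}-\Phi_{t+w}).
\]
The first term is at most $(g-t)_+$ everywhere. It is at least $(g-t)_+-\gamma$ except where $t-w\le g<t$, and there it is at least $-w$. The second term is at least $(1-2\gamma)w$ in that range and at least $-\gamma w$ everywhere. It is at most $w$ everywhere and at most $\gamma w$ where $|g-t|>2w$. Hence
\[
(g-t)_+-O(\gamma)\ \le\ h\ \le\ (g-t)_++w\,\one[|g-t|\le2w]+O(\gamma).
\]
By Lemma~\ref{lem:step}, $|\E h(\bX)-\E h|\le2^{O_d(kq)}e^{-K}\le\gamma$. By Lemma~\ref{lem:LO}, $w\Pr[|g-t|\le2w]=O(\eps\delta)$. These bounds give \eqref{eq:goal}.
\end{proof}

\appendix

\section{Omitted proofs}

\subsection{Proof of Claim \ref{claim:binom}}

\claimbinom*

\begin{proof}
For large $C_1$, the hypothesis makes $u$ small and $m$ large. Write $P_h=\Pr[H=h]$ and $r=h_0-m/2$. Since $m$ is even and $\delta\le1/2$, we have $r\ge0$. Since $\Pr[H\ge h_0]>\delta$, Hoeffding's inequality gives $r\le\sqrt{\Lambda m/2}$. For $m/2\le h\le m$, put
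\[
\Delta_h=P_h-P_{h+1}=P_h\,\frac{2h+1-m}{h+1}.
\]
For $h<m$ this gives $P_{h+1}/P_h\le\exp(-(2h+1-m)/m)$, and hence
\begin{equation}\label{eq:decay}
P_{h_0+j}\le P\,e^{-(2rj+j^2)/m}\qquad(j\ge0).
\end{equation}

Summing \eqref{eq:decay} yields $\delta=O(P\min\{\sqrt m,\,m/r\})$. If $\Lambda$ is bounded by a constant, the first term in the minimum gives $P=\Omega(\delta u)$. Otherwise we use the bound $\Pr[H\ge m/2+j]\ge\frac1{15}e^{-16j^2/m}$, valid for integers $0\le j\le m/8$ \cite{MV}. With $j=r+1$ it gives $r=\Omega(\sqrt{\Lambda m})$, and the second term again gives $P=\Omega(\delta u)$.

By \eqref{eq:decay},
\[
\Delta_{h_0+j}\le P\,e^{-j^2/m}\cdot\frac{2(2r+2j+1)}{m}=O(uP).
\]
Moreover, $\Delta_h$ is proportional to $\binom{m+1}{h+1}(2h+1-m)$. It is therefore log-concave, and hence unimodal, on $m/2\le h\le m$. Abel summation now shows that $\sum_{j\ge h}\Delta_je^{\ii\omega j}=O(uP/\omega)$ for each $h\ge h_0$.

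Let $A_h=\sum_{j\ge h}P_je^{\ii\omega j}$. Then $a(\omega)=\nu A_{h_0}+(1-\nu)A_{h_0+1}$, and
\[
(1-e^{\ii\omega})A_h=P_he^{\ii\omega h}-\sum_{j\ge h}\Delta_je^{\ii\omega(j+1)}.
\]
Using $P_{h_0+1}=P(1-O(u))$, we conclude that
\[
(1-e^{\ii\omega})\,a(\omega)=Pe^{\ii\omega h_0}\big(\nu+(1-\nu)e^{\ii\omega}+O(u/\omega)\big).
\]
For $\omega\le1/8$, both $|\nu+(1-\nu)e^{\ii\omega}|$ and $|1-e^{\ii\omega}|/\omega$ lie in $[0.99,1]$. Since $u/\omega\le2/C_1$, the bounds on $|a(\omega)|$ follow for large $C_1$.
\end{proof}

\end{document}
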